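# Entropy of the Random 2-SAT Model at the Satisfiability Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of solutions of a random 2-SAT formula with $N$ variables and $M$ clauses is studied rigorously in the critical region $M\simeq N$. We prove that the replica symmetric entropy $S(\alpha)$ of Monasson and Zecchina gives the logarithm of this number up to a centered Gaussian fluctuation of order $\sqrt N$, whose variance we compute. The result holds below the threshold and, conditionally on satisfiability, throughout the critical window. It extends to the number of optimal assignments up to $M=N+N^{3/4-\eta}$. We also determine the critical behaviour of the entropy. At $\alpha=1$ the effective fields have Cauchy tails and the sum rule $S'(1)=-S(1)$ holds. The leading singularity of $S$ is proportional to $(1-\alpha)^2\ln(1-\alpha)$.

PACS Numbers: 05.20 - 64.60 - 02.50

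# I. INTRODUCTION

Random satisfiability problems are a meeting ground for the theory of disordered systems, probability and computer science. As the number $\alpha$ of constraints per variable grows, their solutions disappear at a sharp threshold. Monasson and Zecchina [1] proposed to describe this transition through the entropy, the logarithm of the number of solutions per variable. For random 2-SAT, where the threshold is $\alpha=1$, they expanded the replica symmetric (RS) entropy to seventh order in $\alpha$ and estimated its critical value at $0.38$. They concluded that exponentially many solutions survive until the transition.

Their formula has since been proved for each fixed $\alpha<1$ [2], and the fluctuations are known to be Gaussian in the same range [3]. These proofs rest on contraction estimates which degenerate as $\alpha\to1$. They do not reach the critical window, where the solutions actually disappear, and they leave open the behaviour of the entropy near the critical point.

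This paper has two aims. The first is to find the singularity of the RS entropy at the threshold. The second is to prove a central limit theorem, centered on the RS prediction itself, which remains valid across the transition. The two questions are connected. Following the implications of a critical formula removes about two clauses per variable, and so nearly conserves $2N-M$. Our sum rule says that near the threshold the total entropy depends, to first order, on this combination only. A critical formula can therefore be reduced to a subcritical one with a negligible loss of entropy.

Section **II** recalls the model and what is known about it. The results are stated in Section **III**, and the critical behaviour of the RS solution is derived in Section **IV**. Section **V** contains finite size cavity estimates. They are applied below the threshold in Section **VI**, and the critical region is treated in Section **VII**. Open questions are collected in Section **VIII**. No replica or factorization hypothesis is used.

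# II. THE 2-SAT PROBLEM AND KNOWN RESULTS

A literal $w$ is one of the Boolean variables $x_1,\dots,x_N$ or a negation $\bar x_i$. A clause $w\vee w'$ involves two distinct variables. The formula $F$ is the conjunction of $M$ independent uniform clauses. As an auxiliary model we use the *Poisson ensemble* of density $\alpha$, where each clause occurs an independent Poisson$(\alpha/2N)$ number of times. Then $M$ is Poisson with mean $\alpha(N-1)$.

Let $E(x)$ be the number of clauses violated by an assignment $x$. We write $E_0(F)$ for its minimum and $\Omega(F)$ for the number of minimizers. The number of solutions $Z(F)$ equals $\Omega(F)$ if $E_0=0$, and vanishes otherwise. At inverse temperature $\beta$,

$$Z_\beta(F)=\sum_x e^{-\beta E(x)} . \tag{1}$$

The rigorous results closest to ours are the following.

- The threshold is $\alpha=1$ [4]. Put $M=N+\lambda N^{2/3}$. The probability of satisfiability tends to one if $\lambda\to-\infty$, and stays away from zero and one for bounded $\lambda$ [5]. Its limit, and the law of the backbone, have recently been determined [6].

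- For $\lambda>1$ one has [7]
$$\mathbb E\,E_0(F)=O(\lambda^3). \tag{2}$$

- For fixed $\alpha<1$, $N^{-1}\ln Z$ converges in probability to the RS entropy [2]. The upper bound also follows from the interpolation method [8,9].

- For fixed $\alpha<1$, $\ln Z$ obeys a central limit theorem [3]. The centering is $\mathbb E[\ln Z\mid Z>0]$, which [2] evaluates up to $o(N)$ only. The variance is an integral over a family of two-dimensional fixed point problems.

Below, $C$ and $c$ are positive absolute constants. "With high probability" (whp) means with probability tending to one, and "negligible" means smaller than every power of $1/N$.

# III. REPLICA SYMMETRIC QUANTITIES AND MAIN RESULTS

The field of a literal is $h=\ln[\mathrm{Prob(false)}/\mathrm{Prob(true)}]$. Put

$$\varphi(h)=\ln(1+e^h),\qquad p(h)=\varphi'(h).$$

Forcing the literal to be true costs an entropy $\xi=\varphi(h)$. The self-consistency equation of [1] for the law of $h$ reads

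$$h\overset{d}{=}A-B , \tag{3}$$

where $A$ and $B$ are independent, and each is a sum of Poisson$(\alpha)$ independent copies of $\xi$. With $h,h'$ independent, the site and clause terms are

$$Y=\ln\left(e^{-A}+e^{-B}\right),\qquad L=L(h,h')=-\ln\left[1-p(h)p(h')\right]. \tag{4}$$

We set

$$\ell=\mathbb EL,\qquad S=\mathbb EY+\alpha\ell,\qquad v=\operatorname{Var}Y-\alpha\,\mathbb EL^2,\qquad \sigma^2=v-\alpha\ell^2 . \tag{5}$$

Here $S(\alpha)$ is the entropy of [1,2]. At $\alpha=1$ both terms of $v$ are infinite, and we define

$$v(1)=\int_0^\infty 2x\,\big[\mathbb P(|Y|>x)-\mathbb P(L>x)\big]\,dx . \tag{6}$$

Throughout, $\epsilon=1-\alpha$, $s_c=S(1)$ and $\sigma_c=\sigma(1)$. We prove two statements.

**(A) Critical behaviour.** *For each $\alpha\in(0,1]$, exactly one probability law $\mu_\alpha$ on $\mathbb R$ solves (3). The integral (6) converges absolutely. On $(0,1]$, $v$ is continuous and $S$ is continuously differentiable, with $S'=-\ell$. Moreover*

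$$\frac{d}{d\alpha}(\alpha S)=(1-\alpha)\,\mathbb E\xi\quad(\alpha<1),\qquad S'(1)=-S(1). \tag{7}$$

*Let $\gamma=[2\,\mathbb E\,\varphi(h)\varphi(-h)]^{1/2}$, evaluated at $\alpha=1$. Then*

$$\mu_1\big((x,\infty)\big)\sim\frac{\gamma}{\pi x}\qquad(x\to\infty), \tag{8}$$

*and, as $\epsilon\downarrow0$,*

$$\begin{aligned}S(\alpha)&=s_c(2-\alpha)-\Big(\frac{\gamma}{2\pi}+o(1)\Big)\,\epsilon^2\ln\frac1\epsilon ,\\ S'(\alpha)&=-s_c+\Big(\frac\gamma\pi+o(1)\Big)\,\epsilon\ln\frac1\epsilon .\end{aligned} \tag{9}$$

For $\alpha>1$ we put $S(\alpha)=s_c(2-\alpha)$.

**(B) Fluctuations across the transition.** *Fix $\eta>0$. Suppose that $M/N\to\alpha\in(0,1]$ and $M\le N+N^{3/4-\eta}$. Then $\sigma^2(\alpha)>0$ and*

$$\frac{\ln\Omega(F)-N\,S(M/N)}{\sqrt N}\ \Longrightarrow\ \mathcal N\big(0,\sigma^2(\alpha)\big). \tag{10}$$

*If $M\le N+O(N^{2/3})$, the same limit holds conditionally on satisfiability.*

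In particular, for a satisfiable formula in the critical window,

$$\frac{\ln Z-s_c\,(2N-M)}{\sqrt N}\ \Longrightarrow\ \mathcal N(0,\sigma_c^2). \tag{11}$$

Even for fixed $\alpha<1$, (10) sharpens [3]. The centering is explicit, and the variance involves the single equation (3).

# IV. THE REPLICA SYMMETRIC SOLUTION NEAR THE THRESHOLD

We begin with a norm in which (3) is a contraction. For a finite signed measure $\nu$, let $\bar\nu(x)=\nu((x,\infty))$ if $x>0$, and $\bar\nu(x)=-\nu((-\infty,x])$ if $x<0$. By Plancherel's identity,

$$\|\nu\|^2\equiv\int\bar\nu(x)^2dx=\frac1{2\pi}\int\Big|\int(e^{iux}-1)\,d\nu(x)\Big|^2\frac{du}{u^2}. \tag{12}$$

For a difference of probability laws this is the Cramér distance. We write $f_*\nu$ for the image of $\nu$ under $f$, and $\nu^\vee$ for its mirror image.

Let $\mu,\mu'$ be symmetric laws and $D=\overline{\mu-\mu'}$. Since $D^2$ is even and $p(x)+p(-x)=1$,

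$$\|\varphi_*(\mu-\mu')\|^2=\int D^2p=\tfrac12\|\mu-\mu'\|^2 . \tag{13}$$

Let $\mathcal T\mu$ be the law of $A-B$ when the incoming fields have law $\mu$. It is symmetric, with characteristic function $e^{-\Psi}$, where

$$\Psi(u)=\int(1-\cos ux)\,d\Lambda(x)\ge0,\qquad \Lambda=\alpha\big(\varphi_*\mu+(\varphi_*\mu)^\vee\big).$$

Equations (12) and (13) give

$$\|\mathcal T\mu-\mathcal T\mu'\|\le\|\Lambda-\Lambda'\|=\alpha\|\mu-\mu'\| . \tag{14}$$

The inequality is strict when $0<\|\mu-\mu'\|<\infty$, because $|e^{-\Psi}-e^{-\Psi'}|<|\Psi-\Psi'|$ wherever $\Psi\ne\Psi'$.

**Existence for $\alpha<1$.** Put $\xi_\pm=\varphi(\pm|h|)$, so that

$$\xi_+-\xi_-=|h|,\qquad \xi_-\le e^{-|h|}.$$

For $0\le\omega\le1/2$ it follows that

$$\cosh\omega\xi_++\cosh\omega\xi_--2\le\cosh\omega h-1+C\omega^2 .$$

Hence, for symmetric $\mu$,

$$\mathbb E_{\mathcal T\mu}\cosh\omega h\le\exp\big(\alpha\,\mathbb E_\mu[\cosh\omega h-1]+C\omega^2\big).$$

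Take $\omega=c\epsilon$ with $c$ small. If $\mathbb E_\mu\cosh\omega h\le1+\epsilon/2$, the exponent is at most $\epsilon/2-\epsilon^2/4$, so $\mathcal T\mu$ obeys the same bound. The iterates of $\delta_0$ are thus tight, and they form a Cauchy sequence by (14). Since $\mathcal T$ is weakly continuous, their limit solves (3). It satisfies $\mathbb E\cosh(c\epsilon h)\le1+\epsilon/2$.

**An equation for $\Psi$.** Consider any solution of (3) with $\alpha\le1$. We have

$$\Psi/\alpha=\mathbb E[2-\cos u\xi_+-\cos u\xi_-],\qquad e^{-\Psi}=\mathbb E\cos u(\xi_+-\xi_-).$$

The addition formula for the cosine yields

$$\begin{aligned}\frac\epsilon\alpha\Psi+\big(\Psi-1+e^{-\Psi}\big)&=\mathbb E\big[(1-\cos u\xi_+)(1-\cos u\xi_-)+\sin u\xi_+\sin u\xi_-\big]\\&=u^2\,\mathbb E\,\xi_+\xi_-+O(u^4).\end{aligned} \tag{15}$$

The remainder is uniform in $\alpha$, since $\xi_+^k\xi_-$ is bounded for each $k$. The expectation in the first line is at most $Cu^2$ for all $u$. As $0\le\Psi\le4$, we obtain

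$$\Psi(u)\le C\min\big(|u|,\,u^2/\epsilon\big).$$

The truncation inequality for characteristic functions gives $\mathbb P(|h|>x)\le C/x$. Any two solutions are therefore at finite distance, and (14) proves uniqueness. The same bound makes the family $(\mu_\alpha)$ tight. Its limit points solve (3), which proves existence at $\alpha=1$ and weak continuity in $\alpha$.

Now $\xi\le|h|+1$, and $\mathbb P(A>x)\le e\,\mathbb P(h>x)$ because $\mathbb P(B=0)\ge1/e$. For each of $X=|h|,\xi,A$ we thus have

$$\mathbb P(X>x)\le C\min\Big(\frac1x,\ \frac1{\epsilon x^2},\ e^{-c\epsilon x}\Big). \tag{16}$$

The variables $L$ and $-Y$ differ from $\min(\xi,\xi')$ and $\min(A,B)$ by at most $\ln2$. Their tails are $O(x^{-2})$ uniformly in $\alpha$, so $\ell$ and $S$ are continuous on $(0,1]$. Integration of (16) gives

$$\mathbb E|h|,\ \mathbb E\xi,\ \mathbb EL^2,\ \mathbb EY^2\le C\ln\frac2\epsilon ,\qquad \mathbb E\xi^2,\ \mathbb EL^3,\ \mathbb E|Y|^3\le\frac C\epsilon . \tag{17}$$

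**The singularity.** The relation $S'=-\ell$, found in [1] with replicas, is checked in Appendix A, together with the assertions about $v$. Since $Y=\varphi(A-B)-A$, we have for $\alpha<1$

$$S+\alpha S'=\mathbb EY=(1-\alpha)\,\mathbb E\xi .$$

The right-hand side vanishes as $\alpha\to1$, by (17). This proves (7), and shows that $s_c=\ell(1)>0$.

At $\alpha=1$, (15) gives $1-e^{-\Psi(u)}\sim\gamma|u|$ as $u\to0$. For a symmetric law this is equivalent to $\mathbb P(|h|>x)\sim2\gamma/(\pi x)$, by Pitman's Tauberian theorem [10]. This is (8).

For $\alpha<1$ we use

$$\mathbb E|h|=\frac2\pi\int_0^\infty\big(1-e^{-\Psi(u)}\big)\frac{du}{u^2}.$$

Fix a large $k$. The ranges $u<k\epsilon$ and $u>1/k$ contribute $O(k)$. Between them, (15) gives $\Psi(u)=\gamma u\,[1+O(1/k)+o(1)]$ as $\epsilon\to0$. Therefore

$$\mathbb E\xi=\tfrac12\mathbb E|h|+O(1)\sim\frac\gamma\pi\ln\frac1\epsilon .$$

Inserting this in (7), and integrating from $\alpha$ to $1$, gives both lines of (9). Statement (A) is proved.

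# V. FINITE SIZE CAVITY ESTIMATES

In this Section and the next we write $\mu=\mu_\alpha$ and assume

$$\epsilon\ge N^{-0.27},\qquad \beta=N^{0.55},\qquad J=N^{0.3}. \tag{18}$$

With $\theta=1-e^{-\beta}$, put

$$\varphi_\beta(h)=-\ln[1-\theta p(h)]=\varphi(h)-\varphi(h-\beta),\qquad L_\beta(h,h')=-\ln[1-\theta p(h)p(h')].$$

Then $0\le\varphi_\beta\le\beta$ and $0\le\varphi_\beta'\le p$, so (13) holds for $\varphi_\beta$ as an upper bound. Also $0\le L-L_\beta\le\varphi(h-\beta)$. By (16), for fields drawn from $\mu$, the differences $\varphi-\varphi_\beta$ and $L-L_\beta$ have negligible moments.

Fix $t\in[0,1]$ and let $g=1-t\alpha\ge\epsilon$. A *system of type $(n,\rho)$* has $n$ variables, $2\le n\le N$, and the following independent factors.

- Each clause occurs Poisson$(t\alpha/2N)$ times, with weight $e^{-\beta}$ when violated.
- Each literal carries Poisson$((1-t)\alpha)$ external fields. Each has weight $e^{-\varphi_\beta(h)}$ when the literal is false, with an independent $h\sim\mu$.
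- Each literal carries Poisson$(\rho/2N)$ unit clauses, with weight $e^{-\beta}$ when it is false.

Type $(N,0)$ is the interpolating system of [8,9]. The unit clauses make the family stable under cavity operations. For a system $\mathcal S$, let $h_w$ be the field of $w$ in its Gibbs measure. Let $\mu_{\mathcal S}$ be the empirical law of these fields over the $2n$ literals, which is symmetric.

**(I) An exact recursion.** Adding a unit clause $w$ lowers the logarithm of the partition function by $\varphi_\beta(h_w)$. We insert the factors containing $x_1$ one at a time, a telescoping device familiar from [11]. Give them independent uniform times $\tau\in[0,1]$. Let $\mathcal S_\tau^+$ be $\mathcal S-x_1$, with a unit clause $w$ added for each clause $\bar x_1\vee w$ earlier than $\tau$. Define $\mathcal S^-_\tau$ likewise from the clauses $x_1\vee w$. Then

$$h_{x_1}=\sum_{a\ni\bar x_1}\xi_a-\sum_{a\ni x_1}\xi_a . \tag{19}$$

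For a clause $a$ with time $\tau$ and other literal $w$, $\xi_a=\varphi_\beta(h_w)$ is evaluated in the corresponding $\mathcal S_\tau^\pm$. For a one-variable factor, $\xi_a$ is minus the logarithm of its weight. At fixed $\tau$, each of $\mathcal S^\pm_\tau$ is exactly of type $(n-1,\rho+\tau t\alpha)$.

Put $j=\max(N-n,\rho)$. For a nonnegative observable $X$, define

$$[X]=\sup_{n,\rho}\ e^{-gj/10}\,\mathbb EX .$$

Let $\mathcal S^J$ be $\mathcal S$ with an additional weight $e^J$ when $x_2$ is true. We shall bound

$$\begin{aligned}m&=[\varphi_\beta(h_{x_1})],& R&=\big[\|\mu_{\mathcal S}-\mu\|^2\big],\\ I&=\big[\,|h_{x_1}(\mathcal S)-h_{x_1}(\mathcal S-x_2)|\,\big],& I_J&=\big[\,|h_{x_1}(\mathcal S)-h_{x_1}(\mathcal S^J)|\,\big].\end{aligned} \tag{20}$$

All four expectations are at most $CN(1+j)$. The suprema are thus finite, and types with $j>N/2$ contribute negligibly, so we may assume $j\le N/2$. The steps below increase $j$ by at most $2$. We repeatedly use $(1-g)e^{g/5}\le1-g/2$.

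**(II) Influences.** Subtract the expressions (19) for the two systems, and average with the Mecke formula for Poisson processes. Note that

$$|\varphi_\beta(h)-\varphi_\beta(h')|+|\varphi_\beta(-h)-\varphi_\beta(-h')|\le|h-h'| .$$

The clauses joining $x_1$ to $x_3,\dots,x_n$ therefore contribute the influence in $\mathcal S_\tau^\pm$, averaged over $\tau$, times at most $2(n-2)t\alpha/2N\le1-g$.

The clauses joining $x_1$ to $x_2$ have total intensity at most $2/N$. Each contributes its cost $\xi_a$ when $x_2$ is deleted, and at most $J$ in the case of $\mathcal S^J$. Thus $I\le(1-g/2)I+C(m+1)/N$, and similarly for $I_J$. Hence

$$I\le\frac{C(m+1)}{Ng},\qquad I_J\le\frac{CJ}{Ng}. \tag{21}$$

**(III) Self-averaging.** Let $e_i=\frac12(\delta_{h_{x_i}}+\delta_{-h_{x_i}})-\mu$. With the scalar product associated with (12),

$$\mathbb E\|\mu_{\mathcal S}-\mu\|^2=\tfrac1n\mathbb E\|e_1\|^2+\big(1-\tfrac1n\big)\mathbb E(e_1,e_2).$$

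We have $\|e_1\|^2\le|h_{x_1}|+\mathbb E_\mu|h|$. By (17) and (19),

$$[\|e_1\|^2]\le C\Big(m+\ln N+\frac{\beta}{Ng}\Big).$$

The product $(e_1,e_2)$ is 1-Lipschitz in each field. At a weighted cost $2I$, we may compute $h_{x_1}$ in $\mathcal S-x_2$ and $h_{x_2}$ in $\mathcal S-x_1$. Given $\mathcal S'=\mathcal S-x_1-x_2$, these two fields are independent and have a common symmetric law $\hat\mu$. The average of the modified product is therefore $\mathbb E\|\hat\mu-\mu\|^2$.

To estimate it, apply (19) in $\mathcal S-x_2$, and let $X_\tau$ be the sum of the terms up to time $\tau$. Given $\mathcal S'$, this is a jump process with predictable jump intensity

$$\Lambda_\tau=\frac{t\alpha(n-2)}N\Big(\varphi_{\beta*}\mu_{\mathcal S_\tau^+}+(\varphi_{\beta*}\mu_{\mathcal S^-_\tau})^\vee\Big)+(1-t)\Lambda^\beta+\frac\rho{2N}(\delta_\beta+\delta_{-\beta}). \tag{22}$$

Here $\Lambda^\beta=\alpha(\varphi_{\beta*}\mu+(\varphi_{\beta*}\mu)^\vee)$. The compound Poisson law with intensity $\Lambda^\beta$ is at negligible distance from $\mu$. Calling its characteristic function $e^{-\Psi_\beta}$, we have

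$$\mathbb E[e^{iuX_1}|\mathcal S']-e^{-\Psi_\beta}=\int_0^1e^{-(1-\tau)\Psi_\beta}\,\mathbb E\Big[e^{iuX_\tau}\!\int(e^{iux}-1)\,d(\Lambda_\tau-\Lambda^\beta)\Big|\mathcal S'\Big]d\tau . \tag{23}$$

The factors $e^{-(1-\tau)\Psi_\beta}$ and $e^{iuX_\tau}$ have modulus at most one. By (12) and Minkowski's inequality, up to a negligible term,

$$\big(\mathbb E\|\hat\mu-\mu\|^2\big)^{1/2}\le\int_0^1\big(\mathbb E\|\Lambda_\tau-\Lambda^\beta\|^2\big)^{1/2}d\tau .$$

The two random measures in (22) live on opposite half-lines, so the squared norms of their deviations add. Every probability law on $[0,\beta]$ has norm at most $\sqrt\beta$. Using (13), the last integral is bounded by

$$(1-g)\big(e^{g(j+2)/10}R\big)^{1/2}+C(j+2)\frac{\sqrt\beta}N .$$

We square this with $((1-g)x+y)^2\le(1-g)x^2+y^2/g$, and use $(j+2)^2e^{-gj/10}\le C/g^2$. Collecting terms,

$$R\le\Big(1-\frac g2\Big)R+C\Big(I+\frac{m+\ln N}N+\frac\beta{N^2g^3}\Big). \tag{24}$$

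**(IV) Closing the inequalities.** Since $\int(\varphi_\beta')^2\le\beta$, integration by parts gives $m\le C\ln N+\sqrt{\beta R}$. Insert this and (21) in (24), and absorb the term containing $\sqrt R$ in the left-hand side. We find

$$R\le C\Big(\frac{\ln N}{Ng^2}+\frac\beta{N^2g^4}\Big)\le\frac{CN^{-0.91}}{g^2}.$$

Since $\alpha\,dt=-dg$, it follows that

$$m\le CN^{0.09},\qquad\alpha\!\int_0^1\!R\,dt\le CN^{-0.64},\qquad\alpha\!\int_0^1\!I_J\,dt\le CN^{-0.7}\ln N . \tag{25}$$

# VI. FLUCTUATIONS BELOW THE CRITICAL REGION

We now follow the characteristic function of the free energy along the interpolation, as Guerra and Toninelli did for other spin glass models [12]. Let $\mathcal Z_t$ be the partition function of the system of type $(N,0)$, and $\langle\cdot\rangle$ its Gibbs average. Let $f_w$ be the indicator that $w$ is false.

**The cost of a clause.** Adding $w\vee w'$ lowers $\ln\mathcal Z_t$ by $L_{ww'}=-\ln(1-\theta\langle f_wf_{w'}\rangle)$. We claim that, up to a negligible term,

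$$\mathbb E\,|L_{ww'}-L_\beta(h_w,h_{w'})|\le C(I_J+R). \tag{26}$$

Let $P,P'$ be the Gibbs probabilities that $w,w'$ are true, and let $\chi$ be the covariance of these events. The arguments of both logarithms are at least $\max(P,P')$. Their difference is thus at most $|\chi|/\max(P,P')\le1$.

If $h_w\le J$, then $(e^J-1)P\ge1/2$. Giving weight $e^J$ to $w$ changes $P'$ by

$$\frac{(e^J-1)|\chi|}{1+(e^J-1)P}\ge\frac{|\chi|}{3P},$$

and it changes $h_{w'}$ by at least as much. This case and the case $h_{w'}\le J$ contribute at most $6I_J$. The remaining case has probability at most $2\,\mathbb E\,\mu_{\mathcal S}((J,\infty))^2$. Integration over $[J-1,J]$ gives

$$\mu_{\mathcal S}((J,\infty))^2\le2\|\mu_{\mathcal S}-\mu\|^2+2\mu((J-1,\infty))^2,$$

and the last term is negligible by (16). This proves (26).

**Interpolation.** Let $z=\lambda/\sqrt N$, where now $|\lambda|\le1$ is a Fourier variable. Put

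$$\Phi(t)=\mathbb E\,e^{iz\ln\mathcal Z_t},\qquad\mathcal B(\nu,\nu')=\iint\big(e^{-izL_\beta(x,y)}-1\big)\,d\nu(x)\,d\nu'(y).$$

Differentiate the Poisson intensities, and replace $L_{ww'}$ by $L_\beta(h_w,h_{w'})$. This gives

$$\Phi'(t)=\alpha N\,\mathbb E\Big[e^{iz\ln\mathcal Z_t}\big(\mathcal B(\mu_{\mathcal S},\mu_{\mathcal S})-2\mathcal B(\mu_{\mathcal S},\mu)\big)\Big]+O\big(\alpha N|z|(I_J+R)+|z|m\big),$$

up to a negligible term. The error $|z|m$ accounts for pairs of literals on the same variable. The combination of $\mathcal B$'s equals

$$\mathcal B(\mu_{\mathcal S}-\mu,\mu_{\mathcal S}-\mu)-\mathcal B(\mu,\mu).$$

With $D=\overline{\mu_{\mathcal S}-\mu}$, two integrations by parts bound the first of these terms by

$$\iint\big(|z|\,\partial_x\partial_yL_\beta+z^2\,\partial_xL_\beta\,\partial_yL_\beta\big)\,|D(x)D(y)|\,dx\,dy .$$

Both kernels are symmetric and nonnegative. Since $0\le\partial_xL_\beta\le1$ and $0\le L_\beta\le\beta$, their integrals over $y$ are at most $1$ and $\beta$ respectively. By Schur's test the expression is at most $(|z|+z^2\beta)\|\mu_{\mathcal S}-\mu\|^2$. From (25) we obtain

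$$\Phi'(t)=-\alpha N\mathcal B(\mu,\mu)\,\Phi(t)+r(t),\qquad\int_0^1|r|\,dt\le CN^{-0.09}. \tag{27}$$

At $t=0$ the variables are independent. Taylor expansion with (17) gives

$$\begin{aligned}\Phi(0)&=\exp\big(izN\,\mathbb EY-\tfrac12\lambda^2\operatorname{Var}Y+o(1)\big),\\-\alpha N\mathcal B(\mu,\mu)&=iz\alpha N\ell+\tfrac12\alpha\lambda^2\,\mathbb EL^2+o(1).\end{aligned}$$

As $\mathbb EL^2\le C\ln N$, the solution of (27) satisfies

$$\Phi(1)=\exp\big(izNS(\alpha)-\tfrac12\lambda^2v(\alpha)+o(1)\big)+O\big(N^{C\lambda^2-0.09}\big).$$

The error vanishes for $\lambda$ in a fixed neighbourhood of zero. This is sufficient: it gives tightness, and a Gaussian law is determined by its characteristic function near zero. In the Poisson ensemble, whenever $\alpha\to\alpha_*\in(0,1]$ subject to (18),

$$\frac{\ln Z_\beta-NS(\alpha)}{\sqrt N}\Longrightarrow\mathcal N\big(0,v(\alpha_*)\big). \tag{28}$$

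**Zero temperature.** Read each clause $w\vee w'$ as two implications, $\bar w\to w'$ and $\bar w'\to w$. Let $\mathrm{Out}(w)$ be the set of literals reachable from $w$, including $w$. A set of literals is *consistent* if it contains no complementary pair. Whp $F$ is satisfiable [5], and every consistent $\mathrm{Out}(w)$ has at most $T=\epsilon^{-2}\ln^2N$ elements (Appendix B).

Fix a solution. Given a set $\Gamma$ of clauses, choose in each a literal which is true in this solution. The union of their Out-sets is consistent and closed under implication. Making all its literals true turns any assignment violating exactly $\Gamma$ into a solution, and this map is at most $2^{|\Gamma|T}$-to-one. Hence

$$Z\le Z_\beta\le Z\,(1+2^Te^{-\beta})^M .$$

Since $T=o(\beta)$, (28) also holds for $\ln Z$.

**A fixed number of clauses.** Let $\alpha=M_0/N\to\alpha_*$, with $N-M_0\ge2N^{0.73}$. Let $G_N(x,y)$ be the probability that $\ln Z-NS(\alpha)\le x\sqrt N$ when $M=\lfloor M_0+y\sqrt N\rfloor$. It is nondecreasing in both arguments. By Helly's theorem, every subsequence has a further subsequence converging almost everywhere to some $G$.

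Apply (28) at density $\alpha+y_0/\sqrt N$, and recall that $S'=-\ell$ is continuous up to $1$. For every $y_0$, the mixture of $G(\cdot,y)$ over $y\sim\mathcal N(y_0,\alpha_*)$ is $\mathcal N(-\ell y_0,v)$. In particular, almost every $G(\cdot,y)$ defines a probability law. Its characteristic function, as a function of $y$, has the same Gaussian convolution as

$$\exp\big(-i\lambda\ell y-\tfrac12\lambda^2(v-\alpha_*\ell^2)\big).$$

Gaussian convolution is injective on bounded functions. So $G(\cdot,y)$ is $\mathcal N(-\ell y,\sigma^2)$ for almost every $y$, and monotonicity in $y$ gives convergence at $y=0$. Since $\Omega=Z$ whp, (10) holds when $N-M\ge2N^{0.73}$.

Finally, $\sigma^2(\alpha_*)>0$. Whp $F$ has a number of order $N$ of isolated components with three variables and two clauses. Condition on everything except the signs in these components. Each then has $4$ or $5$ solutions, independently and with equal probabilities. The resulting binomial term in $\ln\Omega$ excludes a degenerate limit.

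# VII. THE CRITICAL REGION

Let $\delta=N^{-1/4-\eta'}$ with $\eta'=\min(\eta/2,\,0.01)$. It remains to prove (B) for $|M-N|\le\delta N/2$. We use repeatedly that $\delta^2N\ln^3N=o(\sqrt N)$. By (9), the centering in (10) may be replaced by $s_c(2N-M)$. We shall enclose $\ln\Omega$ between two quantities which agree up to $o(\sqrt N)$.

**(I) Lower bound.** Let $\mathcal O$ be any set of literals closed under implication, consistent or not. Let $V$ be the set of its variables, and $V_2\subset V$ the set of those with both literals in $\mathcal O$. Let $F_2$ consist of the clauses inside $V_2$, and let $F'$ be the formula induced on the variables outside $V$.

On $V\setminus V_2$, make the literals of $\mathcal O$ true. This satisfies every clause $w\vee w'$ which is in neither $F_2$ nor $F'$. To see this, say the variable of $w$ is in $V$, and $w$ has not been made true. Then $\bar w\in\mathcal O$, so $w'\in\mathcal O$. If $\bar w'$ were also in $\mathcal O$, then so would be $w$, and the clause would belong to $F_2$. Thus $w'$ has been made true. Since $F_2$ and $F'$ have disjoint variables,

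$$E_0(F)=E_0(F_2)+E_0(F'),\qquad\Omega(F)\ge\Omega(F'). \tag{29}$$

For consistent $\mathcal O$ this is the classical reduction step for 2-SAT [13]. Propagation which continues past contradictions is also used in [3].

Assume in this step only that $|M-N|\le\delta N$. Take

$$\mathcal O=\bigcup_{i\le k}\mathrm{Out}(x_i),\qquad k=\lceil20\delta^2N\rceil .$$

The set $V$ is found by inspecting only clauses which meet it. Given these clauses, $F'$ is therefore a uniform random formula with $N'=N-|V|$ variables and some number $M'$ of clauses. We show in Appendix B that

$$3\delta N\le|V|\le\delta N\ln N\ \ \text{whp},\qquad M'=M-2|V|+o_P(\sqrt N). \tag{30}$$

Hence $N'-M'\ge\delta N$ whp, and Section VI applies to $F'$. By (9),

$$N'S(M'/N')=s_c(2N'-M')+O(\delta^2N\ln^3N)=s_c(2N-M)+o_P(\sqrt N).$$

It follows that

$$W=\frac{\ln\Omega(F')-s_c(2N-M)}{\sqrt N}\Longrightarrow\mathcal N(0,\sigma_c^2).$$

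This convergence also holds, in probability, conditionally on the clauses meeting $V$.

**(II) An exponential moment.** Now take $\beta=\delta^{-1}\ln^2N$, $\alpha_0=1-\delta$ and $z=N^{-1/2}$. Let $\alpha=M_0/N$ with $|M_0-N|\le\delta N/2$. We use the interpolating system of type $(N,0)$ at density $\alpha$, with external fields drawn from $\mu_{\alpha_0}$. The estimates of Section V are not needed here, because the remainder has a sign, as in [8,9].

Write $1-(1-x)^z=\sum_{r\ge1}b_rx^r$, where $b_r>0$. For $r$ replicas $x^1,\dots,x^r$, put

$$Q_r=\frac1{2N}\sum_wf_w(x^1)\cdots f_w(x^r),\qquad q_r=\mathbb E\,p(h)^r .$$

Differentiation of the Poisson intensities gives

$$\frac d{dt}\mathbb E\mathcal Z_t^z\le\mathbb E\Big[\mathcal Z_t^z\Big(\alpha N\sum_rb_r\theta^r\langle2Q_rq_r-Q_r^2\rangle+\alpha z\beta\Big)\Big].$$

The last term bounds the pairs of literals on the same variable. Since $2Q_rq_r-Q_r^2\le q_r^2$, we obtain in the Poisson ensemble

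$$\ln\mathbb EZ_\beta^z\le N\ln\mathbb Ee^{z\hat Y}+\alpha N\,\mathbb E(1-e^{-zL})+o(1). \tag{31}$$

Here $\xi$, $L$ and $Y$ refer to $\mu_{\alpha_0}$, while $\hat Y$ is defined like $Y$ with Poisson$(\alpha)$ terms in each sum. We have used $z\beta\to0$. The replacement of $\varphi_\beta,L_\beta$ by $\varphi,L$ is negligible by (16), since $\delta\beta=\ln^2N$.

One passes from $Y$ to $\hat Y$ by adding Poisson$(2(\alpha-\alpha_0))$ terms. By (A1) below, the first lowers $Y$ by a quantity distributed as $L$. Each later one lowers it by at most its own size. Thus (16) and (17) give

$$\mathbb E\hat Y=\mathbb EY-2(\alpha-\alpha_0)\ell(\alpha_0)+O(\delta^2\ln N),$$

together with $\mathbb E(\hat Y-Y)^2\le C\delta\ln N$ and $\mathbb E|\hat Y|^3\le C/\delta$. As $\hat Y\le\ln2$ and $L\ge0$, we may expand (31) to second order in $z$. Its right-hand side becomes

$$\sqrt N\,\big[S(\alpha_0)-(\alpha-\alpha_0)\ell(\alpha_0)\big]+\tfrac12v(\alpha_0)+o(1).$$

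By (9), and since $v(1)=\sigma_c^2+s_c^2$,

$$\ln\mathbb EZ_\beta^z\le z\,s_c(2N-M_0)+\tfrac12(\sigma_c^2+s_c^2)+o(1). \tag{32}$$

**(III) Matching the bounds.** For a fixed number $M$ of clauses with $|M-N|\le\delta N$, define

$$U=\frac{\ln Z_\beta-s_c(2N-M)}{\sqrt N},\qquad a(M)=\mathbb Ee^U,\qquad a_*=e^{\sigma_c^2/2}.$$

We have $\Omega\le Z_\beta e^{\beta E_0}$, and (2) gives $\beta\,\mathbb EE_0=O(\delta^2N\ln^2N)=o(\sqrt N)$. With (29),

$$W\le\frac{\ln\Omega(F)-s_c(2N-M)}{\sqrt N}\le U+o_P(1). \tag{33}$$

By Fatou's lemma, $a(M)\ge a_*-o(1)$. This holds along every sequence in the range, hence uniformly.

In the Poisson ensemble, $y=(M-M_0)/\sqrt N$ is asymptotically standard normal. Inequality (32) implies

$$\mathbb E\big[a(M)\,e^{-s_cy};\ |M-N|\le\delta N\big]\le a_*\,e^{s_c^2/2}+o(1).$$

The lower bound on $a$ already accounts for the whole right-hand side. So for any $\kappa>0$ and large $N$, some $M_1\in[M_0-\kappa\sqrt N,M_0]$ has $a(M_1)\le a_*+\kappa$. Adding clauses decreases $Z_\beta$, whence $a(M_0)\le e^{s_c\kappa}a(M_1)$. Therefore $a(M_0)\to a_*$.

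At $M=M_0$ the pair $(U,W)$ is thus tight. Every limit point satisfies $U\ge W$ and $\mathbb Ee^U\le a_*=\mathbb Ee^W$, which forces $U=W$. The three quantities in (33) therefore differ by $o_P(1)$, and (10) follows.

Finally, $F'$ is satisfiable whp. By (29), the satisfiability of $F$ coincides whp with that of $F_2$, which is determined by the clauses meeting $V$. It is hence asymptotically independent of $W$. For $M\le N+O(N^{2/3})$ its probability stays away from zero [5], so conditioning on it does not change the limit. This completes the proof of (B).

# VIII. CONCLUSION AND PERSPECTIVES

We have shown that the RS theory counts the solutions of random 2-SAT correctly at the point where they disappear, down to the scale of sample-to-sample fluctuations. A satisfiable critical formula has $\exp(s_cN+o(N))$ solutions, which confirms the entropy jump predicted in [1]. The ground state degeneracy follows the same law on both sides of the critical window.

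The transition does leave a trace on the satisfiable side. The mean absolute field diverges logarithmically, and by (9) the entropy has no second derivative at $\alpha=1$. The site and clause contributions to the variance also diverge, but their difference stays finite.

Several questions remain. The exponent $3/4$ in (B) is the scale at which the singular part of (9) reaches the size of the fluctuations. To go further into the unsatisfiable phase one needs the singular term for $\alpha>1$, where replica symmetry breaking is expected [1]. It would also be interesting to know whether a sum rule like (7) holds at the continuous transitions of mixtures of 2- and 3-clauses. Our arguments use the implication structure of 2-SAT and give no information on $K$-SAT for $K\ge3$.

# APPENDIX A: REGULARITY OF THE ENTROPY AND OF THE VARIANCE

**The derivative of $S$.** Let $\alpha<\alpha'$ lie in a compact subset of $(0,1)$, and write $\mu,\mu'$ for the two solutions. Let $d$ be their $L^1$ Wasserstein distance. The monotone coupling is invariant under a joint change of sign, so $\mathbb E|\varphi(h)-\varphi(h')|=d/2$. Equation (3) then gives

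$$d\le\alpha d+2(\alpha'-\alpha)\,\mathbb E_{\mu'}\xi ,$$

that is, $d=O(\alpha'-\alpha)$.

Regard $\mathbb EY$ as a function of the intensity $\nu=\alpha\varphi_*\mu$ of the terms of $A$ and $B$, and interpolate linearly between $\nu$ and $\nu'$. The second derivatives of $Y(A,B)$ are bounded. The second derivative along this path is therefore at most $C(\int|\overline{\nu'-\nu}|)^2=O((\alpha'-\alpha)^2)$. The first derivative follows from

$$Y(A+\varphi(h),B)-Y(A,B)=-L(B-A,h). \tag{A1}$$

Writing $L(\cdot,\cdot)$ also for the associated bilinear form on measures, we get, up to $O((\alpha'-\alpha)^2)$,

$$\begin{aligned}\mathbb E_{\alpha'}Y-\mathbb E_\alpha Y&=-2(\alpha'-\alpha)\ell(\alpha)-2\alpha L(\mu,\mu'-\mu),\\ \alpha'\ell(\alpha')-\alpha\ell(\alpha)&=(\alpha'-\alpha)\ell(\alpha)+2\alpha L(\mu,\mu'-\mu).\end{aligned}$$

Here we used that $\partial_xL$ and $\partial_x\partial_yL$ are bounded. Adding the two lines gives $S'=-\ell$ on $(0,1)$. By continuity of $S$ and $\ell$, this extends to $\alpha=1$.

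**Continuity of $v$.** For $\alpha<1$,

$$v=\int_0^\infty2x\big[\mathbb P(|Y|>x)-\alpha^2\mathbb P(L>x)\big]dx-\alpha\epsilon\,\mathbb EL^2-(\epsilon\,\mathbb E\xi)^2 .$$

The last two terms are continuous on $(0,1)$ by (16), and vanish as $\alpha\to1$ by (17). By weak continuity of $\mu_\alpha$, it suffices to show that the absolute integral over $x>X$ tends to zero as $X\to\infty$, uniformly in $\alpha\le1$.

Put $f(x)=\mathbb P(\xi>x)$ and $H(x)=\mathbb P(A>x)$. The probability $\mathbb P(|Y|>x)$ lies between $H(x+1)^2$ and $H(x-1)^2$, and likewise for $L$ and $f$. Replacing the two probabilities by $H^2$ and $f^2$ thus costs $O(1/X)$. By (16),

$$x\,|H^2-\alpha^2f^2|\le C|H-\alpha f| .$$

Let $A_*$ be the largest term of $A$, or zero if there is none. Its tail is $H_*=1-e^{-\alpha f}=\alpha f+O(x^{-2})$. Moreover $A-A_*\le\sum_{i<j}\min(\xi_i,\xi_j)$, whose moment of order $3/2$ is uniformly bounded. Hölder's inequality gives

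$$\int_X^\infty(H-H_*)\,dx\le\mathbb E[A-A_*;\,A>X]\le CX^{-1/3},$$

as required.

# APPENDIX B: EXPLORATION OF THE IMPLICATIONS

We first work in the Poisson ensemble. To explore $\mathrm{Out}(w)$, start with $w$ active. At each step, process an active literal $u$: reveal the clauses $\bar u\vee w'$ not yet examined, and activate the new literals $w'$. Stop at a *conflict*, that is, when two complementary literals have been reached.

Until then the exploration is dominated by that of a Poisson$(\alpha)$ branching process, whose total progeny we call $T_\alpha$. For $\alpha<1$, Chernoff's bound gives $\mathbb P(T_\alpha>T)\le e^{-c\epsilon^2T}$. A union bound over $w$ proves the estimate used in Section VI.

We turn to (30). The set $V$ grows when clauses are added. Whp the formula with $M$ clauses lies between coupled Poisson formulas of densities $1\pm2\delta$, so we may bound $|V|$ in these.

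**Upper bound on $|V|$.** Take $\alpha=1+2\delta$ and $r=\lceil\delta^{-2}\rceil$. The standard estimate $\mathbb P(T_\alpha\ge i)\le C(\delta+i^{-1/2})$ gives

$$\mathbb P(T_\alpha\ge r)\le C\delta,\qquad\mathbb E\min(T_\alpha,r)\le C/\delta .$$

By optional stopping, the mean number of active literals at any step $i\le r$ is at most $1+2\delta\,\mathbb E\min(T_\alpha,r)\le C$.

A new clause $\bar u\vee w'$ cannot have $\bar w'$ already processed, since it would then have been examined. A conflict therefore requires either that $\bar w'$ be active, or that two complementary literals appear in the same step. Its probability within $r$ steps is at most $Cr/N\le C\delta$.

Now $w\in\mathcal O$ exactly when $\mathrm{Out}(\bar w)$ contains one of $\bar x_1,\dots,\bar x_k$. If the variable of $w$ is not among the first $k$, symmetry gives

$$\mathbb P(w\in\mathcal O)\le C\delta+\frac k{N-1}\,\mathbb E\min(T_\alpha,r)\le C\delta .$$

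So $\mathbb E|V|\le C\delta N$, and Markov's inequality gives the upper bound.

**Lower bound on $|V|$.** Take $\alpha=1-2\delta$. Start from $x_1,\dots,x_k$, and process one literal of $\mathcal O$ for each variable reached. As long as fewer than $3\delta N$ variables have been reached, the number of new ones at each step dominates a binomial variable with mean at least $1-6\delta$ and bounded variance.

Over $3\delta N$ steps, the drift lowers the number of waiting variables by at most $18\delta^2N$. By Kolmogorov's inequality the fluctuations are $O_P(\sqrt{\delta N})=o_P(\delta^2N)$. Since $k\ge20\delta^2N$, whp the exploration does not stop before $3\delta N$ variables are reached.

**The number of remaining clauses.** Return to fixed $M$. Remove the variables of $V$ one at a time as they are discovered, revealing all remaining clauses which contain the current one. After $i$ steps, the $M_i$ unrevealed clauses are uniform on the other $N-i$ variables. The next step removes a Binomial$(M_i,2/(N-i))$ number of them.

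For $i\le\delta N\ln N$ we have whp $M_i=N+O(\delta N\ln N)$. The conditional mean of each removal is then $2+O(\delta\ln N)$, and its variance is bounded. Doob's maximal inequality yields

$$M-M'=2|V|+O_P\big(\delta^2N\ln^2N+\sqrt{\delta N\ln N}\big)=2|V|+o_P(\sqrt N).$$
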